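\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\usepackage[UKenglish]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\dimh}{\dim_{\operatorname{H}}}
\newcommand{\diml}{\dim_{\operatorname{H}}^{\operatorname{loc}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Leb}{\operatorname{Leb}}

\title[The non-matching set of generalised $\beta$-transformations]{On the Hausdorff dimension of the non-matching set of generalised $\beta$-transformations}
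\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given $\be>1$, let $A_\be$ be the set of $\al\in[0,1]$ for which the map $x\mapsto\be x+\al \pmod 1$ has no matching. Bruin, Carminati and Kalle left open the Hausdorff dimension of $A_\be$ for the $k$-bonacci numbers with $k\ge4$, and their computations suggested values below $1$. We prove that the dimension equals $1$ for every $k\ge3$, which also corrects the upper bound stated by them for $k=3$. The same holds for every Pisot number $\be<2$ such that $\be-1$ is not a unit, and for the plastic number. We also show that if $\be^k=a_1\be^{k-1}+\dots+a_k$ with integers $a_1\ge\dots\ge a_k\ge1$, then $A_\be$ has full dimension only in the $k$-bonacci cases with $k\geq 3$, and that exactly two parameters are responsible for it.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The expansions in non-integer bases of R\'enyi \cite{Ren} and Parry \cite{Par} are generated by the first member of the family of \emph{generalised $\be$-transformations}
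\[
T_\al:[0,1)\to[0,1),\qquad T_\al(x)=\{\be x+\al\},\qquad \al\in[0,1].
\]
Here $\be>1$ is fixed and $\{\cdot\}$ denotes the fractional part. As a map of the circle $\R/\Z$, each $T_\al$ is continuous except possibly at $0$. It has \emph{matching} if the two one-sided orbits of this point meet, that is, if $T_\al^n(0^+)=T_\al^n(1^-)$ in $\R/\Z$ for some $n\ge1$. The least such $n$ is the \emph{matching index} $m(\al)$, and we put $m(\al)=\infty$ if there is none. Matching makes the invariant density a step function, even when there is no Markov partition.

Bruin, Carminati and Kalle \cite{BCK} began the study of the \emph{non-matching set}
\[
A_\be=\{\al\in[0,1]: m(\al)=\infty\}.
\]
The following theorem collects the results closest to ours; see also \cite{BK,SLD}.

\begin{theorem}\label{th:known}\leavevmode
\begin{enumerate}[$i)$]
\item \cite{BCK} If $\be$ is a quadratic Pisot number of norm $\pm d$, then $\dimh A_\be=\log d/\log\be$.
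\item \cite[Theorem 1.4]{DH} If $\be^k=q(\be^{k-1}+\dots+\be+1)$ for positive integers $q,k$, then $A_\be$ has Lebesgue measure zero.
\end{enumerate}
\end{theorem}

For $q=1$ the number in $ii)$ is the \emph{$k$-bonacci number}. It is stated in \cite{BCK} that $0<\dimh A_\be<1$ for $k=3$, and the dimension for $k\ge4$ is left open there. The same paper gives the numerical estimates $0.66$, $0.76$ and $0.93$ for the box dimension of $A_\be$ when $\be$ is, respectively, the tribonacci number, the tetrabonacci number and the plastic number (the real root of $X^3-X-1$).

The aim of this paper is to settle the dimension problem for these slopes. In all of them the answer is $1$. We write $\diml$ for the local Hausdorff dimension, which is recalled in Section \ref{sec:prelim}.

\begin{main}\label{th:1}
Let $\be\in(1,2)$ be a Pisot number with minimal polynomial $P$.
\begin{enumerate}[$i)$]
\item If $|P(1)|\ge2$, then $\diml(A_\be,1/\be)=1$.
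\item If $\be<\sqrt2$, then $\diml(A_\be,1/(\be^2+\be))=1$.
\end{enumerate}
In both cases $\dimh A_\be=1$, and there is $c>0$ such that $\Leb\{\al:m(\al)>n\}\ge c/n$ for all $n\ge1$.
\end{main}

The $k$-bonacci number has $P(1)=1-k$, so $i)$ applies to every $k\ge3$, and $ii)$ applies to the plastic number. Thus the three box dimensions above are all equal to $1$. For $k=3$, Theorem \ref{th:1} contradicts the upper bound stated in \cite{BCK} and quoted in \cite{BK}. The cause is a congruence, given in Lemma \ref{lem:sep1}. Our second theorem shows which part of that bound is true and extends it to all $k\geq 3$.

Call $\be>1$ a \emph{Brauer number} if it is a root of
\begin{equation}\label{eq:brauer}
X^k-a_1X^{k-1}-\dots-a_k,\qquad k\ge2,\quad a_i\in\Z,\quad a_1\ge\dots\ge a_k\ge1 .
\end{equation}
Such a polynomial is irreducible and $\be$ is a Pisot number \cite{Bra}.

\begin{main}\label{th:2}
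Let $\be$ be a Brauer number. Then $\dimh A_\be=1$ if and only if $a_1=1$ and $k\ge3$. In that case
\[
\{\al\in[0,1]:\diml(A_\be,\al)=1\}=\{1/\be,\ 3-\be-1/\be\},
\]
and $\dimh(A_\be\cap K)<1$ for every compact set $K$ containing neither of these two points.
\end{main}

Our approximation step is in the spirit of the work of Alcaraz Barrera \cite{AB} on specification and synchronisation for unique expansions. There, subshifts are approximated from below by subshifts of finite type, and the class of a parameter is read off from the words that its expansion contains. We argue similarly with the greedy expansion of $\al/(\be-1)$, or of its distance to a fixed value. For Theorem \ref{th:1} we show that matching needs longer and longer prescribed words as $\al$ approaches a special parameter. For Theorem \ref{th:2} we show that, elsewhere, a single synchronising word forces matching.

Some other ingredients also have precedents. Congruences modulo $\be-1$ explain the multiple tilings of symmetric $\be$-transformations found by Kalle and Steiner \cite{KS} and Hejda \cite{Hej}. The period two structure in Lemma \ref{lem:sep2} is the familiar renormalisation of Lorenz maps \cite{Gle}. Sets like those in Section \ref{sec:approx} were studied by Urba\'nski \cite{Urb}. The binary coding in Section \ref{sec:sync} extends the one used for $k$-bonacci numbers in \cite[Section 5]{BCK}.

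The paper is organised as follows. Section \ref{sec:prelim} fixes notation. Section \ref{sec:approx} contains the approximation argument, and Section \ref{sec:obst} the obstructions to matching. In Section \ref{sec:sync} we construct synchronising orbits for Brauer numbers. Both theorems are proved in Section \ref{sec:hd}, and Section \ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\noindent From now on $\be$ is an irrational Pisot number. The \emph{height} of an integer polynomial is the largest modulus of its coefficients.

\subsection{Expansions in Pisot bases}

We use the following standard fact repeatedly.

\begin{lemma}\label{lem:finite}
Let $t\in\Q(\be)$ and $M>0$. Only finitely many of the numbers $t\be^n+Q(\be)$, with $n\ge0$ and $Q\in\Z[X]$ of height at most $M$, lie in $[-M,M]$.
\end{lemma}
\begin{proof}
These numbers have a common denominator. Their other conjugates are bounded, because the other conjugates of $\be$ have modulus less than $1$. There are only finitely many algebraic integers in $\Q(\be)$ whose conjugates all obey a given bound.
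\end{proof}

Write $\tau=T_0$ for the greedy map. The digits of $x\in[0,1)$ are $\lfloor\be\tau^{n-1}x\rfloor$, $n\ge1$. A word $w$ of length $n$ is \emph{admissible} if it begins the digit sequence of some point. These points form the \emph{cylinder}
\[
[\pi(w),\pi(w)+c_w\be^{-n}),\qquad \pi(w)=\sum_{i=1}^n w_i\be^{-i},\quad 0<c_w\le1 .
\]
In particular there are at least $\be^n$ admissible words of length $n$. Appending a digit $a$ replaces $c_w$ by $\min(1,\be c_w-a)$, so Lemma \ref{lem:finite} shows that $c_w$ takes finitely many values. The $\be$-shift is an irreducible sofic shift of entropy $\log\be$; see \cite{Bla}.

By \cite{Ren}, $\tau$ has an invariant density bounded away from $0$ and $\infty$. Hence there is $C>0$ with
\begin{equation}\label{eq:renyi}
\Leb(\tau^{-i}B)\le C\Leb(B)\qquad\text{for all Borel sets $B$ and all } i\ge0 .
\end{equation}

\subsection{Hausdorff dimension}

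The \emph{local Hausdorff dimension} of $A\subset\R$ at $\al$ is
\[
\diml(A,\al)=\lim_{\delta\to0}\dimh\big(A\cap(\al-\delta,\al+\delta)\big).
\]
If it is less than $1$ at every point of a compact set $K$, then a finite cover gives $\dimh(A\cap K)<1$.

\begin{lemma}\label{lem:hole}
If $J\subset(0,1)$ is a non-empty open interval, then $\{x:\tau^nx\notin J\text{ for all }n\ge1\}$ has Hausdorff dimension less than $1$.
\end{lemma}
\begin{proof}
The interval $J$ contains the cylinder of some word $w$. A proper subshift of an irreducible sofic shift has smaller entropy \cite[Corollary 4.4.9]{LM}. So the digit sequences that avoid $w$ after the first digit have $O(\theta^n)$ prefixes of length $n$, for some $\theta\in(1,\be)$. Covering by cylinders bounds the dimension by $\log\theta/\log\be$.
\end{proof}

\subsection{Matching}

Two points $x,y$ \emph{merge} under $T_\al$ if $T_\al^nx=T_\al^ny$ for some $n\ge0$. For $n\ge1$ put
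\[
x_n(\al)=T_\al^{n}(0),\qquad y_n(\al)=T_\al^{n-1}(\{\be+\al\}).
\]
With $t=\al/(\be-1)$ we have
\begin{equation}\label{eq:shift}
T_\al(x)+t=\be(x+t)-\lfloor\be x+\al\rfloor .
\end{equation}
Hence, if $\al\notin\Q(\be)$, no $x_n(\al)$ or $y_n(\al)$ equals $0$, and $m(\al)$ is the least $n$ with $x_n(\al)=y_n(\al)$. The countable set $\Q(\be)$ affects neither dimension nor measure, so we use this description of $m(\al)$ throughout.

The reflection $x\mapsto1-x$ replaces $\al$ by $-\al-\be \pmod 1$ and exchanges the two one-sided orbits. So for $\be<2$ the set $A_\be\cap(2-\be,1)$ is invariant under
\begin{equation}\label{eq:sym}
\al\mapsto3-\be-\al .
\end{equation}

\section{Approximation from below}\label{sec:approx}

\noindent Fix a finite set $E\subset\R$. We consider the points whose greedy orbit keeps further from $E$ than the point itself is from $0$:
\[
G_N(E)=\{s\in(0,1):\dist(\tau^ns,E)>s\text{ for }1\le n\le N\},\qquad G(E)=\bigcap_{N\ge1}G_N(E).
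\]
The set
\[
E^*=\{0,1\}\cup\Big([0,1]\cap\bigcup_{i\ge0}\be^iE\Big)
\]
is finite, and $|x-\be^ie|\ge\dist(x,E^*)$ for all $x\in[0,1]$, $e\in E$ and $i\ge0$.

\begin{lemma}\label{lem:scale}
For every $\delta>0$ there is $j_0$ with the following property. Let $j\ge j_0$ and $N\ge1$, and let $x\in[0,1)$ satisfy
\[
\dist(x,E^*)\ge\delta\qquad\text{and}\qquad\dist(\tau^ix,E^*)\ge\be^{-j}\quad\text{for }0\le i<N .
\]
Then $\be^{-j}x\in G_N(E)$.
\end{lemma}
\begin{proof}
Put $s=\be^{-j}x$, so that $0<s<\be^{-j}$, and let $e\in E$. For $j\le n\le N$ we have $\tau^ns=\tau^{n-j}x$, and so $|\tau^ns-e|\ge\be^{-j}>s$.

For $1\le n<j$ we have $\tau^ns=\be^ns$. If $e\le0$, then $|\be^ns-e|\ge\be^ns>s$. If $e>0$ and $\be^n\delta\ge1$, then
\[
|\be^ns-e|=\be^{n-j}|x-\be^{j-n}e|\ge\be^{n-j}\delta>s .
\]
If $e>0$ and $\be^n\delta<1$, then $\be^ns<\be^{-j}/\delta$, so $e-\be^ns>s$ once $j$ is large.
\end{proof}

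The next lemma fills out the $\be$-shift, in dimension, by free concatenations of finitely many blocks.

\begin{lemma}\label{lem:below}
Let $K_\delta=\{x\in[0,1):\dist(\tau^ix,E^*)\ge\delta\text{ for all }i\ge0\}$. Then $\dimh K_\delta\to1$ as $\delta\to0$.
\end{lemma}
\begin{proof}
Choose $\ell$ with $\be^{-\ell}<c_w$ for all admissible $w$, and let $L>\ell$ be large. If $\delta$ is small, the $\delta$-neighbourhood of $E^*$ meets at most $2\#E^*$ cylinders of length $2L$. Call the corresponding words \emph{forbidden}. Let $W$ be the set of words $w0^\ell$, with $w$ admissible of length $L-\ell$, that do not occur in any forbidden word. Then
\[
\#W\ge\be^{L-\ell}-2(L+1)\#E^* .
\]
For $w0^\ell\in W$, the map $x\mapsto\pi(w)+\be^{-L}x$ sends $[0,1]$ into the cylinder of $w$. These maps have disjoint images, so their attractor $K\subset[0,1)$ has dimension $\log\#W/(L\log\be)$. This tends to $1$ with $L$.

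The digit sequence of a point of $K$ is a concatenation of words of $W$. Any $2L$ consecutive digits contain one of these words, so they do not form a forbidden word. Therefore $K\subset K_\delta$.
\end{proof}

\begin{proposition}\label{pr:G}
Let $\varepsilon>0$. Then $\dimh(G(E)\cap(0,\varepsilon))=1$, and there is $c>0$ such that $\Leb(G_N(E)\cap(0,\varepsilon))\ge c/N$ for all $N\ge1$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:scale}, for each $\delta>0$ we have $\be^{-j}K_\delta\subset G(E)\cap(0,\varepsilon)$ when $j$ is large. Lemma \ref{lem:below} gives the first assertion.

For the second, put $r=\#E^*$ and $\delta=1/(8r)$, and let $j$ be the least integer with $\be^j\ge8CrN$. By \eqref{eq:renyi}, each of the two conditions of Lemma \ref{lem:scale} excludes a set of $x$ of measure at most $1/4$. So for large $N$,
\[
\Leb(G_N(E)\cap(0,\varepsilon))\ge\frac{\be^{-j}}2\ge\frac1{16\be CrN}.
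\]
The sets $G_N(E)$ decrease with $N$, so a smaller constant works for all $N$.
\end{proof}

\section{Obstructions to matching}\label{sec:obst}

\begin{definition}
A parameter $\al_0\in(0,1)\cap\Q(\be)$ is \emph{separating} if, for all sufficiently small $s>0$, the points $\{\al_0-s\}$ and $\{\al_0+\be-s\}$ do not merge under $T_{\al_0}$.
\end{definition}

\begin{lemma}\label{lem:sep1}
If $\be<2$ and $|P(1)|\ge2$, then $\al_0=1/\be$ is separating.
\end{lemma}
\begin{proof}
Write $T=T_{\al_0}$ and $a(x)=\lfloor\be x+\al_0\rfloor$, and let $\chi$ be the indicator function of $[\al_0,1)$. If $x<\al_0$, then $\be x+\al_0\in[\al_0,1+\al_0)$. If $x\ge\al_0$, then $\be x+\al_0\in[1+\al_0,2+\al_0)$, because $\be<2$. In both cases
\begin{equation}\label{eq:cob}
a(x)=1+\chi(x)-\chi(Tx).
\end{equation}
Since $\be+1/\be>2$, for small $s>0$ the two points in question are $x=\al_0-s$ and $y=\al_0+\be-2-s$. Both lie in $[0,\al_0)$. Suppose that $T^nx=T^ny$. Then $\be$ is a root of
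\[
Q(X)=X^n(X-2)-\sum_{i=0}^{n-1}\big(a(T^iy)-a(T^ix)\big)X^{n-1-i}.
\]
By \eqref{eq:cob}, the digit differences add up to $\chi(y)-\chi(x)-\chi(T^ny)+\chi(T^nx)=0$. Hence $Q(1)=-1$. But $P$ divides $Q$ in $\Z[X]$, so $P(1)=\pm1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sep2}
If $\be<\sqrt2$, then $\al_0=1/(\be^2+\be)$ is separating.
\end{lemma}
\begin{proof}
Let $I=[\al_0,1/\be)$ and $I'=[0,1)\setminus I$. We have $(\be+1)\al_0=1/\be$, and the inequality $\be^2<2$ is equivalent to $\be+\al_0-1<1/\be$. It follows that $T_{\al_0}$ maps $I$ onto $I'$, maps $[0,\al_0)$ onto $I$, and maps $[1/\be,1)$ onto $[\al_0,\be+\al_0-1)\subset I$. Thus it exchanges $I$ and $I'$. For small $s>0$ we have $\al_0-s\in I'$ and $\al_0+\be-1-s\in I$, so these points never merge.
\end{proof}

These lemmas concern a single map. We now pass to nearby maps, which differ from it only on a short interval after a translation.

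\begin{proposition}\label{pr:transfer}
Let $\al_0$ be separating. There are a finite set $E$ and $\varepsilon>0$ such that, for all $N\ge1$ and $s\in G_N(E)\cap(0,\varepsilon)$, the parameter $\al=\al_0-(\be-1)s$ satisfies $x_n(\al)\ne y_n(\al)$ for $1\le n\le N$.
\end{proposition}
\begin{proof}
For $n\ge1$ put
\[
\xi_n=T_{\al_0}^{n-1}(\{\al_0-\be s\}),\qquad\zeta_n=T_{\al_0}^{n-1}(\{\al_0+\be-\be s\}).
\]
If $\varepsilon$ is small, then $\al\in(0,1)$ and $\xi_n\ne\zeta_n$ for all $n$. Modulo $1$ we have $x_1(\al)=\xi_1+s$ and $y_1(\al)=\zeta_1+s$, and also
\[
T_\al(x+s)=T_{\al_0}(x)+s\qquad\text{for }x\in[0,1-s).
\]
So it is enough to show that $\xi_n,\zeta_n\notin[1-s,1)$ for $1\le n\le N$.

Let $t_0=\al_0/(\be-1)\in\Q(\be)$. By \eqref{eq:shift}, both $\xi_n+t_0$ and $\zeta_n+t_0$ have the form $t_0\be^n-\be^ns+Q(\be)$, where $Q\in\Z[X]$ has height bounded independently of $n$ and $s$. Likewise $\tau^ns=\be^ns+Q'(\be)$ with $Q'$ of bounded height. The terms in $s$ cancel on adding. By Lemma \ref{lem:finite}, all the numbers $\xi_n+\tau^ns$ and $\zeta_n+\tau^ns$ therefore lie in a finite set $F$ that depends only on $\be$ and $\al_0$.

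Take $E=F-1$. If $\xi_n$ or $\zeta_n$ lies in $[1-s,1)$, then $\dist(\tau^ns,E)\le s$. This does not happen for $s\in G_N(E)$ and $n\le N$.
\end{proof}

\section{Synchronisation}\label{sec:sync}

\noindent In this section $\be$ is a Brauer number as in \eqref{eq:brauer}. We first describe the distance between the two orbits by a binary word.

Put $a_{k+1}=0$ and $c_i=a_{k+1-i}-a_{k+2-i}$ for $1\le i\le k$. Then $c_i\ge0$, $c_1\ge1$ and $\sum_ic_i=a_1$. Define positive numbers $u_1,\dots,u_k$ by
\begin{equation}\label{eq:u}
\be u_i=c_i+u_{i-1},\qquad u_0=0 .
\end{equation}
Since $\sum_na_n\be^{-n}=1$, we get
\[
u_k=\sum_{n=1}^k(a_n-a_{n+1})\be^{-n}=a_1+1-\be .
\]
Summing \eqref{eq:u} over $i$ then gives $\sum_iu_i=1$.

For $f\in\{0,1\}^k$ put $v(f)=\sum_if_iu_i\in[0,1]$. This is an integer only for the two constant words. From \eqref{eq:u},
\begin{equation}\label{eq:v}
\be v(f)=\sum_{i=1}^kc_if_i+v(f_2\dots f_k0).
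\end{equation}
The \emph{weight} of $f$ is its number of ones. We write $\si f=f_2\dots f_kf_1$ and call the words $\si^jf$ the \emph{rotations} of $f$. The notation $f\ge g$ means that $f_i\ge g_i$ for all $i$, and it implies $v(f)\ge v(g)$.

We let $(x,f)$ stand for the pair of points $x$ and $\{x-v(f)\}$.

\begin{lemma}\label{lem:register}
The map $T_\al$ sends the pair $(x,f)$ to the pair $(T_\al x,\,f_2\dots f_kb)$, where $b=1$ if $x<v(f)$ and $b=0$ otherwise. A pair merges if and only if its word becomes constant. The pair $x_1(\al),y_1(\al)$ is $(x_1(\al),0^{k-1}1)$.
\end{lemma}
\begin{proof}
The second point is $y=x-v(f)+b$. By \eqref{eq:v} and $-\be\equiv u_k\pmod1$,
\[
T_\al x-T_\al y\equiv\be v(f)-\be b\equiv v(f_2\dots f_kb)\pmod 1 .
\]
The other two statements follow from the remark on constant words and from $x_1(\al)-y_1(\al)\equiv-\be\equiv u_k$.
\end{proof}

\begin{definition}
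A parameter $\al\in[0,1]$ is \emph{synchronising} if for every $f\in\{0,1\}^k$ the set of $x$ such that $(x,f)$ merges under $T_\al$ is dense in $[0,1)$.
\end{definition}

\subsection{Slopes greater than two}

\begin{proposition}\label{pr:sync1}
If $a_1\ge2$, then every $\al\in[0,1]$ is synchronising.
\end{proposition}
\begin{proof}
Write $T=T_\al$ and $\rho=a_1/\be$. Since $2\le a_1<\be<a_1+1$, we have $2/\be\le\rho<1$ and $1-\rho<1/\be<1/2$.

\smallskip\noindent\emph{Step 1: a sequence of thresholds.}
For $\theta>0$ let $\Phi_\theta(g)=g_2\dots g_kb$, where $b=1$ if $v(g)\ge\theta$ and $b=0$ otherwise. Fix $M\ge k^2$ with $M+2\equiv1\pmod k$. A \emph{block} consists of $M$ thresholds $1/\be$, followed by $\rho/\be$ and then by $\rho$. Let $\theta_0,\dots,\theta_{N-1}$ be the concatenation of $k^2$ blocks. We claim that applying $\Phi_{\theta_0},\dots,\Phi_{\theta_{N-1}}$ in turn takes every $g\ne0^k$ to $1^k$.

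If $\theta\le1/\be$, then $\Phi_\theta(g)\ge\si g$, because $u_1\ge1/\be$. Call $g$ \emph{closed} if each of its rotations that begins with $0$ has value $v<1/\be$. On closed words $\Phi_{1/\be}$ acts as $\si$. If $k$ consecutive applications of $\Phi_{1/\be}$ do not increase the weight, then the word is closed. Since the weight of a non-zero word can increase at most $k-1$ times, the word is closed after the first $M$ steps of a block.

Let $g$ be closed and let $c_i>0$. By \eqref{eq:v}, a rotation of $g$ that begins with $0$ has a $0$ in position $i$. So the set of positions of zeros of $g$, viewed in $\Z/k\Z$, is mapped into itself by adding $i-1$. Being finite, it is mapped onto itself. Hence every rotation $h$ of $g$ has $h_i=h_1$, and so $\sum_ic_ih_i=a_1h_1$. Now \eqref{eq:v} gives
\begin{equation}\label{eq:closed}
v(h)\ge\rho\quad\text{if }h_1=1,\qquad\qquad v(h)=\frac{v(\si h)}\be\ge\frac\rho\be\quad\text{if }h_1h_2=01 .
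\end{equation}
For closed $g$, the word $g'=\Phi_{\rho/\be}(g)$ satisfies $g'\ge\si g$ and has the same first letter as $\si g$. The first part of \eqref{eq:closed} then gives $\Phi_\rho(g')\ge\si g'$. Thus the weight never decreases along our sequence.

Suppose that the weight of a non-constant word is unchanged during $k$ consecutive blocks. Then every step is a rotation. As the length of a block is $1$ modulo $k$, the threshold $\rho/\be$ is applied to every rotation of the word. One of these begins with $01$, and the second part of \eqref{eq:closed} shows that the weight increases, a contradiction. Since $1^k$ is fixed by all the maps involved, the claim follows.

\smallskip\noindent\emph{Step 2: an orbit below the thresholds.}
Every $z\in[0,1)$ has the preimages $\{z-\al\}/\be<1/\be$ and $(\{z-\al\}+1)/\be<\rho$. Their distance on the circle is $1/\be>1-\rho$. So one of them, say $z'$, lies in the arc $[\al,\al+\rho)$ modulo $1$. Then $z'<\rho$, and $z'$ has the preimage $\{z'-\al\}/\be<\rho/\be$. Working backwards, we obtain a point $x^*$ with $T^nx^*<\theta_n$ for $0\le n<N$.

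If $x<\theta$ and $f\ge g$, then by Lemma \ref{lem:register} the image of $(x,f)$ has a word that is at least $\Phi_\theta(g)$. So Step 1 shows that $(x^*,f)$ merges for every $f$.

\smallskip\noindent\emph{Step 3: density.}
The image of an open interval of $(0,1)$ of length $\ell$ either is the whole circle or contains an open interval of $(0,1)$ of length at least $\be\ell/2$. Since $\be>2$, every interval contains a point $x$ whose orbit reaches $x^*$. For such $x$ every pair $(x,f)$ merges.
\end{proof}

\subsection{The $k$-bonacci numbers}

Now let $a_1=1$ and $k\ge3$. Then $u_i=\be^{-i}$ and $\be^{-k}=2-\be$. Moreover $\be$ exceeds the golden ratio, so $\be^{-1}+\be^{-2}<1$. The first case of the next lemma is already in \cite[Proposition 5.1]{BCK}.

\begin{lemma}\label{lem:intervals}
If $0<\al<2-\be$ or $1/\be<\al<3-\be-1/\be$, then $x_{k+1}(\al)=y_{k+1}(\al)$.
\end{lemma}
\begin{proof}
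In the first case, for $1\le n\le k$,
\[
x_n(\al)=\al\,\frac{\be^n-1}{\be-1}<\be^{-k}\,\frac{\be^n-1}{\be-1}=v(0^{k-n}1^n)\le1 .
\]
By Lemma \ref{lem:register} the word at time $n$ is $0^{k-n}1^n$, which is constant for $n=k$.

In the second case write $\al=1/\be+s$, where $0<s<(\be-1)\be^{-k-1}$. For $1\le n\le k$,
\[
x_n(\al)=\frac1\be+s\,\frac{\be^n-1}{\be-1}<\frac1\be+\frac{1-\be^{-k}}\be=1 .
\]
So $x_n(\al)>1/\be\ge v(f)$ for every word $f$ of weight at most $1$. Hence $k$ zeros are appended in succession.
\end{proof}

\begin{proposition}\label{pr:sync2}
Every $\al\in[2-\be,1/\be)$ is synchronising.
\end{proposition}
\begin{proof}
Let $T^-:(0,1]\to(0,1]$ be the left-continuous version of $T_\al$. Put
\[
p=\frac{1-\al}{\be-1}\in(1/\be,1],\qquad\eta=\frac{p-\al}\be\in(0,p/\be).
\]
Then $T^-p=T^-\eta=p$.

\smallskip\noindent\emph{Step 1: the preimages of $p$ are dense.}
Identify $(0,1]$ with the circle. Let $U$ be the interior of the set of points whose $T^-$-orbit does not contain $p$, and suppose that $U\ne\emptyset$. An open arc in $U$ that does not contain $0$ is mapped onto an open arc in $U$ that is $\be$ times as long. So the successive images of such an arc eventually contain $0$.

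Therefore $0\in U$, and in particular $p\ne1$. Let $(-a,b)$ be the component of $U$ containing $0$. Then $b\le\eta$, so the image of $(0,b)$ lies in $(\al,p)$ and does not contain $0$. Following the arcs $(-a,0)$ and $(0,b)$ until they contain $0$, we obtain $\be a\le a+b$ and $\be^2b\le a+b$. These inequalities contradict $\be^{-1}+\be^{-2}<1$.

\smallskip\noindent\emph{Step 2: blocked pairs.}
For $x\in(0,1]$, call $(x,f)$ \emph{blocked} if $(x-s,f)$ fails to merge for all sufficiently small $s>0$. The word of a blocked pair is not constant. By Lemma \ref{lem:register}, if $(x,f)$ is blocked, then so is its \emph{successor} $(T^-x,\,f_2\dots f_kb)$, where now $b=1$ if and only if $x\le v(f)$.

Suppose that $\al$ is not synchronising. Then for some word, all the pairs over some open interval are blocked. By Step 1 there is a blocked pair $(p,f)$.

Call a word \emph{stable} if each of its rotations that begins with $1$ has value $v\ge p$. If $f_1=0$, then $v(f)\le1-1/\be<p$. So along the successors of $(p,f)$ the weight does not increase. Once it stops changing, every step is a rotation, and we have a blocked pair over $p$ whose word is stable and non-constant.

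Among the stable words $g$ such that some $(p,f)$ with $f\ge g$ is blocked, choose one of maximal weight, together with such an $f$. By the previous paragraph $g\ne0^k$. Also $g\ne1^k$, since $f$ is not constant.

\smallskip\noindent\emph{Step 3: an excursion increases the weight.}
Stability gives the following rule: if $x\le p$, if $h$ is a rotation of $g$ and if $f'\ge h$, then the word of the successor of $(x,f')$ is at least $\si h$.

The points $z_j=p-\be^{-j}(p-\eta)$ increase to $p$, and satisfy $z_0=\eta$ and $T^-z_{j+1}=z_j$. Hence $(z_j,f)$ is blocked for all large $j$. Choose such a $j$ for which $h=\si^jg$ begins with $01$. Applying the rule $j$ times gives a blocked pair $(\eta,f')$ with $f'\ge h$. By \eqref{eq:v} and stability,
\[
v(f')\ge v(h)=\frac{v(\si h)}\be\ge\frac p\be>\eta .
\]
So the successor of $(\eta,f')$ is a blocked pair $(p,f'')$ with $f''\ge g''=1h_3\dots h_k1$.

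The word $g''$ is $\si h$ with its last letter changed from $0$ to $1$. Each rotation of $g''$ beginning with $1$ either dominates a rotation of $g$ beginning with $1$, or equals $11h_3\dots h_k$. In the second case its value is
\[
\frac1\be+v(h)\ge\frac{1+p}\be\ge\frac{2p}\be>p .
\]
Thus $g''$ is stable and has larger weight than $g$, a contradiction.
\end{proof}

\section{Hausdorff dimension of $A_\be$}\label{sec:hd}

\noindent It remains to convert synchronisation into an upper bound for the dimension.

\begin{proposition}\label{pr:upper}
If $\be$ is a Brauer number and $\al_0$ is synchronising, then $\diml(A_\be,\al_0)<1$.
\end{proposition}
\begin{proof}
Write $t=\al/(\be-1)$ and $t_0=\al_0/(\be-1)$. By \eqref{eq:shift}, both $x_n(\al)+t$ and $\tau^n(\{t\})$ differ from $\be^nt$ by the value at $\be$ of an integer polynomial of bounded height. By Lemma \ref{lem:finite} there is a finite set $F$ with
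\begin{equation}\label{eq:param}
x_n(\al)\in\tau^n(\{t\})-t+F\qquad\text{for all }\al\in[0,1]\text{ and }n\ge1 .
\end{equation}

The iterates of $T_{\al_0}$ are affine on right neighbourhoods of all points. So if $(x,f)$ merges, then so does $(x+s,f)$ for all small $s>0$. Hence, for each $\varphi\in F$ and each word $f$, the set of $z\in(0,1)$ such that $(\{z-t_0+\varphi\},f)$ merges under $T_{\al_0}$ contains a dense open set. Choose $z_0$ in all these finitely many sets. Avoiding a countable set, we may assume that none of the orbits involved contains $0$.

Up to the merging times, the branches taken by these orbits are then unchanged by a small change of $(\al_0,z_0)$. So there are a neighbourhood $V$ of $\al_0$ and an open interval $J\ni z_0$ such that $(\{z-t+\varphi\},f)$ merges under $T_\al$ for all $\al\in V$, $z\in J$, $\varphi\in F$ and $f\in\{0,1\}^k$.

Let $\al\in V\setminus\Q(\be)$ and suppose that $\tau^n(\{t\})\in J$ for some $n\ge1$. By \eqref{eq:param} and Lemma \ref{lem:register}, the points $x_n(\al)$ and $y_n(\al)$ form one of these pairs, so $T_\al$ has matching. Since $\al\mapsto\{t\}$ is piecewise affine with non-zero slope, Lemma \ref{lem:hole} gives $\dimh(A_\be\cap V)<1$.
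\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
By Lemmas \ref{lem:sep1} and \ref{lem:sep2}, the parameter $\al_0$ named in $i)$ or $ii)$ is separating. Take $E$ and $\varepsilon$ from Proposition \ref{pr:transfer}. Apart from countably many points, the affine map $s\mapsto\al_0-(\be-1)s$ sends $G(E)\cap(0,\varepsilon)$ into $A_\be$, and sends $G_n(E)\cap(0,\varepsilon)$ into $\{\al:m(\al)>n\}$. As $\varepsilon$ may be taken arbitrarily small, all the assertions follow from Proposition \ref{pr:G}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
If $a_1\ge2$, then Propositions \ref{pr:sync1} and \ref{pr:upper} and the compactness of $[0,1]$ give $\dimh A_\be<1$. If $a_1=1$ and $k=2$, then $\dimh A_\be=0$ by Theorem \ref{th:known} $i)$.

Let $a_1=1$ and $k\ge3$. Then $|P(1)|=k-1\ge2$. By Theorem \ref{th:1} and the symmetry \eqref{eq:sym}, the local dimension is $1$ at $1/\be$ and at $3-\be-1/\be$. By Lemma \ref{lem:intervals} it is $0$ on $[0,2-\be)$ and on $(1/\be,3-\be-1/\be)$. By Propositions \ref{pr:sync2} and \ref{pr:upper} it is less than $1$ on $[2-\be,1/\be)$. By \eqref{eq:sym} the same holds on $(3-\be-1/\be,1]$. The statement about compact sets follows.
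\end{proof}

\section{Final comments and open questions}\label{sec:open}

\noindent For the $k$-bonacci numbers with $k\geq 3$, the set $A_\be$ has measure zero by Theorem \ref{th:known} $ii)$, and its full dimension is attained only in the limit at two points. This may explain why the computations in \cite{BCK} gave smaller values. Theorem \ref{th:1} also shows that the matching index, though finite almost everywhere, is not integrable.

We have not classified all Pisot numbers. Lemma \ref{lem:register} depends on the coefficients in \eqref{eq:brauer} being non-increasing, and we know of no separating parameters for slopes outside Theorem \ref{th:1}.

\begin{question}
Let $\be$ be a Pisot number with $\dimh A_\be=1$. Must $\be$ satisfy one of the two hypotheses of Theorem \ref{th:1}? In particular, is $\dimh A_\be<1$ for every Pisot number $\be>2$?
\end{question}

\begin{question}
For the $k$-bonacci numbers with $k\ge3$, is $\Leb\{\al:m(\al)>n\}$ also bounded above by a multiple of $1/n$?
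\end{question}

\end{document}
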